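\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C} \def\R{\mathbb R}
\def\RP{\mathbb{RP}} \def\CP{\mathbb{CP}}
\def\cZ{\mathcal Z} \def\cJ{\mathcal J} \def\cH{\mathcal H} \def\cV{\mathcal V}
\def\sO{\mathsf O} \def\del{\partial} \def\z{\zeta} \def\s{\sigma}
\def\half{\tfrac12}

\title[Rough self-dual Zollfrei metrics]{Rough Self-dual Zollfrei Metrics and
Twistor Correspondence without Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact regularity of the LeBrun--Mason twistor correspondence.
For every real $s>6$, a self-dual Zollfrei conformal structure on $S^2\times S^2$
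is of Sobolev class $H^s$ if and only if its totally real twistor submanifold is
of class $H^{s+1/2}$. The metric need not be symmetric or close to the standard one.
A local form of the theorem matches singular points of the submanifold with
singular $\beta$-surfaces of the metric, and we show that it has no analogue in
H\"older spaces. In both directions the half derivative comes from an averaging
lemma for transport equations.
\end{abstract}

\tableofcontents

\section{Introduction}

An indefinite metric is called {\it Zollfrei} when all of its null geodesics are
closed (\cite{Gu}). To a self-dual Zollfrei conformal structure of signature
$(2,2)$ on $S^2\times S^2$, C.~LeBrun and L.~J.~Mason attached a compact complex
threefold $Z$ and a totally real submanifold $P\subset Z$ (\cite{LM}).
The four-manifold is recovered as a family of holomorphic disks with boundaries
on $P$. Near the standard structure this gives a one-to-one correspondence between
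smooth self-dual conformal structures and smooth deformations of $\RP^3\subset\CP^3$.

Since the self-duality equation is ultrahyperbolic, most of its solutions are not
smooth, and one wants a correspondence which sees their singularities.
LeBrun and Mason also treat finite differentiability, but there their
constructions lose derivatives. This leaves the problem, raised in the concluding
remarks of \cite{LM}, of finding classes of rough metrics and of rough embeddings
which correspond exactly.

In another direction, F.~Nakata glued two metrics of J.~Petean (\cite{Pe}) to obtain
self-dual Zollfrei metrics which are singular along one $\beta$-surface (\cite{Na1}).
He matched them with submanifolds $P$ having one singular point, and conjectured
that this pattern is general. In that work, and in his study of circle-invariant
metrics (\cite{Na2}), the symmetry reduces the correspondence to a linear
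transform of Radon type. Without symmetry both directions are nonlinear, and the
curves along which one integrates are as rough as the data.

Our main theorem (Theorem \ref{main}) solves the regularity problem. For all real $s>6$,
$$[g]\in H^s\quad\Longleftrightarrow\quad P\in H^{s+1/2}.$$
It applies to every self-dual Zollfrei structure of class $H^{s_0}$ for some
$s_0>6$, however far from the standard one, and it does not need $Z\cong\CP^3$.
Conversely, every $H^{s+1/2}$ submanifold near $\RP^3$ comes from an $H^s$ metric
(Theorem \ref{exist}). Behind these results is a local statement
(Theorem \ref{local}). It implies that $P$ is smooth away from finitely many points
exactly when $[g]$ is smooth away from the corresponding $\beta$-surfaces
(Corollary \ref{sing}). Thus Nakata's pattern holds without symmetry for singularities
of finite order. The choice of function spaces matters: the H\"older regularity of
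$P$ does not determine that of the metric (Proposition \ref{holder}).

The exponent is the one suggested by the linear theory, where the metric is a
derivative of an X-ray transform (\cite{Jo}) and this transform gains half a
derivative. To reach it in the nonlinear problem we treat a Littlewood--Paley
projection as an infinitesimal variation, following Bony and Meyer (\cite{Bo,Me}),
and use ``good unknowns'' in the sense of Alinhac (\cite{Al}). The good unknown
for $P$ is nearly constant along $\beta$-surfaces, and we average it over the
boundary circles. The good unknown for $g$ is nearly constant along the circles,
and we average it over $\beta$-surfaces. Each average gains half a derivative by a
velocity averaging lemma (\cite{GLPS}), which we prove for rough coefficients by
the commutator method of \cite{JLT}.

We do not claim that the bound $s>6$ is optimal. It ensures $g\in C^4$, which the
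construction of $Z$ in \cite{LM} requires, while scaling suggests $s>2$.
Nor do we decide whether $Z$ is always $\CP^3$.

The paper is arranged as follows. Section \ref{S2} recalls the double fibration,
and Section \ref{S3} contains the definitions and the statements.
In Section \ref{S4} we pass from the metric to $P$, and in Section \ref{S5} from
$P$ to the metric. Section \ref{S6} proves the global results and gives the examples.
The appendix (Section \ref{S7}) collects the analytic tools, including the
notation $\delta$ and $\sO(t)$ used in Sections \ref{S4} and \ref{S5}.

\section{Double fibration}\label{S2}

Let $M$ be a four-manifold of class $C^2$, $Z$ a complex threefold, and
$P\subset Z$ a three-dimensional totally real submanifold of class $C^1$.
We write $D$ for the closed unit disk.

\begin{Def}\label{family}
A {\it twistor family} consists of a $D$-bundle $\cZ\to M$ with M\"obius transition
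functions and a $C^1$ map $\Psi:\cZ\to Z$ with the following properties.
\begin{enumerate}
\item Each $\Psi_x:D\to Z$ is an embedding, holomorphic in the interior, and
$\Psi$ maps $F=\del\cZ$ into $P$.
\item In a local trivialization there are complex $C^1$ vector fields $e_1,e_2$ such
that $e_1,e_2,\bar e_1,\bar e_2$ is a frame of $TM\otimes\C$ and, for all $(x,\z)$,
$$\{X\in T_xM\otimes\C:\ \del_X\Psi\in\C\,\del_\z\Psi\}
 =\langle e_1+\z\bar e_1,\ e_2+\z\bar e_2\rangle .$$
\end{enumerate}
\end{Def}

Here $\Psi$ is written in holomorphic coordinates and $\del_X$ is complex linear in $X$.
The planes in (2) are null for the split-signature conformal structure
\begin{equation}\label{metric}
 g^{-1}=i\,(e_1\odot\bar e_2-e_2\odot\bar e_1),
\end{equation}
and they are real when $|\z|=1$. We orient $M$ so that they are $\beta$-planes.
Then $F$ is the bundle of real $\beta$-planes, and $\Psi:F\to P$ is a submersion.
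Its fiber over $y$ projects to a surface $S_y$ tangent to $\beta$-planes.
So every $\beta$-plane is tangent to a $\beta$-surface, and $g$ is self-dual
whenever it is sufficiently differentiable (\cite[\S3]{LM}).

We put $\gamma_x=\Psi_x(\del D)$. The {\it direction} of a point
$(x,e^{i\theta})\in F$ over $y$ is the ray in $T_yP$ spanned by $\del_\theta\Psi$.

\begin{Thm}[{\cite[Theorems 5.14 and 7.3]{LM}}]\label{LMthm}
Let $[g]$ be a self-dual Zollfrei conformal structure of class $C^4$ on
$S^2\times S^2$, and let $\cZ$ be a closed half of its bundle of complex
$\beta$-planes. Every $\beta$-surface is an embedded sphere. Collapsing the lifted
$\beta$-surfaces in $\del\cZ$ to points yields a compact complex threefold $Z$
with a totally real submanifold $P$. The quotient map $\Psi$ is a twistor family
inducing $[g]$, and it maps $\cZ-F$ diffeomorphically onto $Z-P$.
\end{Thm}

In this construction the almost complex structure of $Z$ is Lipschitz, and its
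holomorphic coordinates are $C^1$ by \cite{HT}. We call $(Z,P)$ the
{\it twistor space} of $[g]$.

For the standard structure, $M$ is the Grassmannian of oriented planes in $\R^4$.
Let $\cV$ be the five-manifold of orthonormal pairs $(a,b)$ in $\R^4$. It is a
circle bundle over $M$, and $F=\cV/\pm1$. Along a fiber the function $\ell(a,b)=a$
equals $a\cos\alpha+b\sin\alpha$, and the standard family in $(\CP^3,\RP^3)$ is
\begin{equation}\label{standard}
 \z\longmapsto[(a+ib)+\z(a-ib)],\qquad \z=e^{2i\alpha}\ \text{on}\ \del D .
\end{equation}

\section{Definition of the regularity}\label{S3}

From now on $6<s\le\infty$, and all Sobolev spaces are local.

\begin{Def}
A conformal structure is {\it of class $H^s$} near a point if it has an $H^s$
representative in some $C^2$ chart around that point. A submanifold of $Z$ is
{\it of class $H^t$} near a point if, in holomorphic coordinates, it is the graph
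of an $H^t$ function over a real subspace.
\end{Def}

\begin{Lem}\label{atlas}
Two charts in which $[g]$ has $H^s$ representatives are $H^{s+1}$ compatible.
\end{Lem}
\begin{proof}
Let $f$ be the transition map, with $f^*g'=e^{2u}g$. The transformation laws of the
Christoffel symbols $\Gamma$ and the Schouten tensor $\mathrm P$ have the form
$$\del^2f=\Phi_1(\del f,\del u,g,\Gamma,\Gamma'\circ f),\qquad
\del^2u=\Phi_2(\del f,\del u,g,\Gamma,\mathrm P,\mathrm P'\circ f)$$
with $\Phi_1,\Phi_2$ smooth. For $f\in C^2$ the second law holds in the sense of
distributions, by approximation, because curvature is continuous from $C^1$ metrics
to distributions. Since $g,g'\in C^4$, iteration gives $f,u\in C^4$.
Further iteration, using (A1), gives $u\in H^s$ and $f\in H^{s+1}$.
\end{proof}

Hence, on an open set where $[g]$ is of class $H^s$, Whitney's smoothing of the atlas
gives a smooth structure in which $[g]$ has an $H^s$ representative.
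The main theorem is the following.

\begin{Thm}\label{main}
Let $[g]$ be a self-dual Zollfrei conformal structure on $S^2\times S^2$ of class
$H^{s_0}$ for some $s_0>6$, and let $(Z,P)$ be its twistor space.
For every $s\in(6,\infty]$, the structure $[g]$ is of class $H^s$ if and only if
$P$ is of class $H^{s+1/2}$.
\end{Thm}

\begin{Thm}\label{exist}
Let $P\subset\CP^3$ be of class $H^{s+1/2}$ and sufficiently $C^5$-close to $\RP^3$.
Then $(\CP^3,P)$ is the twistor space of a self-dual Zollfrei conformal structure
of class $H^s$ on $S^2\times S^2$.
\end{Thm}

Both follow from a local result, in which $M$ and $Z$ need not be compact.
An arc in $\Psi^{-1}(y)\cap F$ is called {\it spanning} if it projects to an
embedded $C^1$ arc in $M$ and the directions of its points lie in no closed
half-space of $T_yP$.

\begin{Thm}\label{local}
Let $\Psi$ be a twistor family inducing $[g]$.
\begin{enumerate}
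\item[(i)] Suppose that $[g]$ is of class $H^s$ near the projection of a spanning
arc over $y\in P$. Then $P$ is of class $H^{s+1/2}$ near $y$, and $\Psi|_F$ is of
class $H^s$ near the arc.
\item[(ii)] Suppose that $P$ is of class $H^{s+1/2}$ near $\gamma_x$, and that
$\Psi|_F$ is of class $H^5$ in some chart and trivialization around $x$.
Then $[g]$ is of class $H^s$ near $x$.
\end{enumerate}
\end{Thm}

\section{Regularity of twistor spaces}\label{S4}

This section proves Theorem \ref{local}\,(i). The hypothesis is open in $y$, so we
may assume $s<\infty$.

Near the projected arc take a smooth atlas in which $g\in H^s\subset C^4$.
Choose smooth coordinates $x=(\s,z)\in\R^2\times\R^2$ in which the $\beta$-surface
is a graph over an open rectangle $R$ containing the arc. We write
$\del_A=\del/\del\s^A$. The Gram--Schmidt process gives an orthonormal frame which is
a smooth function of $x$ and $g(x)$. It defines an angle $\theta$ on the fibers of
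$F$, and a holomorphic coordinate $\theta+ir$, $r\ge0$, on the fibers of $\cZ$.

The $\beta$-plane $(x,\theta)$ is $dz=a_A(x,g(x),\theta)\,d\s^A$, where $a$ is smooth
and the $2\times2$ matrix $\del_\theta a$ is invertible. The lifted $\beta$-surfaces
solve
\begin{equation}\label{leaves}
 \del_Az=a_A,\qquad \del_A\theta=a'_A,
\end{equation}
where $a'$ is a smooth function of $x$, $\theta$ and the $1$-jet of $g$.
After shrinking $R$, we write the nearby solutions as $\kappa(y,\s)=(z,\theta)$,
with $y$ in a ball of $\R^3$ and $y=0$ for the given surface.
Then $\kappa$ and $\del_\s\kappa$ are $C^3$, and $\cJ=\del_y\kappa$ is invertible.
In the coordinates $(y,\s)$ on $F$, the vector field $\del_\theta$ is
$$V=v\cdot\del_y,\qquad v=\cJ^{-1}(0,0,1)^t .$$
The vector $v$ spans $\ker\del_yz$, and $v,\del_\s v\in C^2$.

\begin{Lem}\label{twist}
The vectors $v,\del_1v,\del_2v$ form a basis of $\R^3$. The parameter $y$ can be
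chosen so that $y_i=\int m_i(\s)\cdot z(y,\s)\,d\s$ with $m_i\in C_c^\infty(R;\R^2)$.
\end{Lem}
\begin{proof}
Differentiating $(\del_yz)v=0$ gives $(\del_yz)\del_Av=-V\del_Az=-\del_\theta a_A$,
which proves the first claim. It follows that no nonzero constant vector lies in
$\ker\del_yz$ for all $\s$. So the three functions $\del z/\del y_i$ of $\s$ are
linearly independent, and suitable moments of $z$ are $C^3$ coordinates.
\end{proof}

We make this choice. The covectors $M_i=m_i\cdot\del_yz$ then satisfy
$\int M_i\,d\s=dy_i$. The next lemma is a form of Korn's inequality.

\begin{Lem}\label{korn}
Let $Q\subset R$ be a closed rectangle containing the supports of the $m_i$ in its
interior. Fix $y$ and a covector-valued $m\in L^2(Q)$. There are $\psi^A\in L^2(Q;\R^2)$
and constants $c_i$, bounded by $C\|m\|_{L^2}$, such that for all $\eta\in C^1(Q;\R^3)$
\begin{equation}\label{dual}
 \int m\cdot\eta\,d\s=\int\psi^A\cdot(\del_yz)\del_A\eta\,d\s
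 +\sum_ic_i\int M_i\cdot\eta\,d\s .
\end{equation}
If $m$ is $C^2$ in $(y,\s)$ and supported inside $Q$, then $\psi^A$ and $c_i$ can be
taken $C^1$, with $\psi^A$ supported inside $Q$.
\end{Lem}
\begin{proof}
Subtracting $\sum c_iM_i$, we may assume $\int m\,d\s=0$. Then $m=\del_Ak^A$ with
$k^A\in H^1_0(Q)$ and $\|k\|_{H^1}\le C\|m\|_{L^2}$ (\cite{Bg}).
By Lemma \ref{twist} there is a unique covector $\omega\in H_0^1(Q)$ with
$$\omega\cdot v=0,\qquad \omega\cdot\del_2v=k^1\cdot v,\qquad
\omega\cdot\del_1v=-k^2\cdot v .$$
The covectors $k^1+\del_2\omega$ and $k^2-\del_1\omega$ annihilate $v$, so they have
the form $-\psi^A\cdot\del_yz$. Their divergence is $m$, and integration by parts
gives \eqref{dual}. In the $C^2$ case we obtain compactly supported $k^A\in C^2$ by
integrating in one variable at a time. Then $\omega\in C^2$ and $\psi^A\in C^1$.
\end{proof}

We now apply the operator $\delta$ of the appendix in the variables $(y,\s)$. Put
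$$G=g(\s,z),\quad B=(\del_zg)(\s,z),\quad h=\delta G-B\,\delta z,\quad
\eta=\cJ^{-1}\delta\kappa .$$
Here $h$ plays the role of a variation of the metric at a fixed point of $M$.

\begin{Lem}\label{gain}
We have $\kappa\in H^s$. Moreover, let $m(y,\s)$ be a compactly supported $C^2$
covector, and let $A_j=\mathsf a(2^{-j}D_y)$ with
$\mathsf a\in C_c^\infty(\R^3-\{0\})$. Then
\begin{equation}\label{etaavg}
 A_j\int m\cdot\eta\,d\s=\sO(s+\half).
\end{equation}
\end{Lem}
\begin{proof}
Suppose $\kappa\in H^t$, where $t=3$ or $4\le t\le s$, and put $t'=\min(t,s-1)$.
Then $G\in H^t$ and $(\del g)(\s,z)\in H^{t'}$. For $t=3$ this holds because these
functions are $C^3$, and otherwise it follows from (A1).
Apply (A2) to the identity $dG=(\del_\s g)\,d\s+B\,dz$. This gives
$d\delta G-B\,d\delta z=\sO(t')$. Hence $dh=\sO(t')$, and $h=\sO(t'+1)$ by (A3).

Next apply (A2) to the first equation of \eqref{leaves}:
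$$\del_A\delta z=(\del_za_A+\del_Ga_A\,B)\,\delta z+\del_\theta a_A\,\delta\theta
+\del_Ga_A\,h+\sO(t+1).$$
The columns of $\cJ$ solve the same equation without its last two terms.
Substituting $\delta\kappa=\cJ\eta$, we obtain
\begin{equation}\label{killing}
 (\del_yz)\,\del_A\eta=\del_Ga_A\,h+\sO(t+1).
\end{equation}
Also $\int M_i\cdot\eta\,d\s=\int m_i\cdot\delta z\,d\s=\sO(\infty)$, because $m_i$
is smooth and $\int m_i\cdot z\,d\s=y_i$. By Lemma \ref{korn} and duality,
$\eta=\sO(t'+1)$. So $\kappa\in H^{t'+1}$, and induction from $t=3$ gives
$\kappa\in H^s$.

Take $t=s$. We have $h=\sO(s)$, $dh=\sO(s-1)$ and $v\in H^{s-1}$.
Applying (A2) to $VG=0$ and $Vz=0$ gives
$$V\delta G+\delta v\cdot\del_yG=\sO(s),\qquad V\delta z+\delta v\cdot\del_yz=\sO(s).$$
Since $\del_yG=B\,\del_yz$ and $VB=0$, the terms containing $\delta v$ cancel in
$Vh$, and
$$Vh=\sO(s).$$
Near any point some component of $v$, say $v^3$, is nonzero. By Lemma \ref{twist}
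we may use $p=(v^1/v^3,v^2/v^3)$ in place of $\s$ as a $C^2$ coordinate. Then
$$V/v^3=\del_{y_3}+p_1\del_{y_1}+p_2\del_{y_2}+b\cdot\del_p,\qquad b\in C^1 .$$
By \eqref{avg} and a partition of unity,
$\del_y\int\psi h\,d\s=\sO(s-\half)$ for every compactly supported $C^1$ weight $\psi$.
Hence $A_j\int\psi h\,d\s=\sO(s+\half)$.
Finally, \eqref{dual} and \eqref{killing} express $\int m\cdot\eta\,d\s$ as such an
average of $h$ plus $\sO(s+1)$.
\end{proof}

\begin{proof}[Proof of \ref{local}\,(i)]
Let $u$ be one of three holomorphic coordinates of $Z$ near the given point of $P$.
On $F$ we have $u\circ\Psi=\varphi(y)$, and the three functions $\varphi$ give a
$C^1$ parameterization of $P$. It suffices to prove, for $1\le t\le s$, that
\begin{equation}\label{step}
 \varphi\in H^t\ \Longrightarrow\ \varphi\in H^{t+1/2}\qquad\text{near}\ y=0 .
\end{equation}
Indeed, this gives $\varphi\in H^{s+1/2}$, and then $\Psi|_F\in H^s$ by (A1).

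Fix a covector $\xi_0\ne0$. Since the arc is spanning, there is $\s_0$ such that
$v_0=v(0,\s_0)$ satisfies $\xi_0\cdot v_0<0$. We work near $(0,\s_0)$.

{\it Extension to $r>0$.} Let $U(x,\theta)$ be $u\circ\Psi|_F$ multiplied by a cutoff
equal to $1$ near our point. Then $U\in H^t$ by (A1). Split $U=U^++U^-$ into positive
and negative frequencies in $\theta$. The function $u\circ\Psi$ is bounded and
holomorphic in $\theta+ir$ for small $r>0$. So the Fourier transform of $U$ in
$\theta$ decays rapidly at $-\infty$, uniformly in $x$. Thus all $\theta$-derivatives
of $U^-$ are in $L^2$, and interpolation gives $\del_\theta U^-\in H^{t-1/2}$.

Let $W(r)$ and $E$ be the functions $e^{-r|D_\theta|}U^++U^-$ and $-i\del_\theta U^-$,
written in the coordinates $(y,\s)$. Then $W(r)$ is bounded in $H^t$,
$E\in H^{t-1/2}$ is independent of $r$, and near our point
\begin{equation}\label{CR}
 (\del_r-iV)W=E,\qquad W(0)=\varphi .
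\end{equation}

{\it The good unknown.} Put $n=\delta W$ if $t\le s-1$, and
$n=\delta W-\eta\cdot\del_yW$ if $t>s-1$. We claim that
\begin{equation}\label{neq}
 n=\sO(t),\qquad(\del_r-iV)n=\delta E+\sO(t),
\end{equation}
with bounds uniform in $r$. For $t\le s-1$ this is (A4).

Let $t>s-1>5$. Then $W\in C^{2,\alpha}$ and $E\in C^1$. Applying (A2) to
$\cJ v=(0,0,1)^t$ gives $\cJ\delta v=-V(\cJ\eta)+\sO(s)$. Differentiating the same
identity in $y$ gives $(V\cJ)\eta=-\cJ(\eta\cdot\del_yv)$. Therefore
$$\delta v=-[V,\eta]+\sO(s),$$
where $\eta$ is regarded as a vector field in $y$. From \eqref{CR} we get
\begin{align*}
(\del_r-iV)\,\delta W&=\delta E+i\,\delta v\cdot\del_yW+\sO(t),\\
(\del_r-iV)(\eta\cdot\del_yW)&=\eta\cdot\del_yE-i\,[V,\eta]\cdot\del_yW .
\end{align*}
Since $\eta=\sO(s)$, subtraction proves \eqref{neq}.

{\it The elliptic estimate.} Let $A_j=\mathsf a(2^{-j}D_y)$, where $\mathsf a$ is
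smooth with compact support in $\{\xi\cdot v_0<0\}$. Take a cutoff
$\chi=\chi_0(y)\mu(\s)$ near $(0,\s_0)$ with $\int\mu=1$. If its support is small, we
may modify $v$ outside the support so that $|v-v_0|$ is everywhere as small as we wish.
Put $n'=A_j(\chi n)$. Then, for some $c>0$,
$$\operatorname{Re}\langle iVn',n'\rangle\ge c\,2^j\|n'\|^2 .$$
The commutators $[A_j,V]$ are uniformly bounded on $L^2$. So \eqref{neq} gives
$(\del_r-iV)n'=A_j(\chi\delta E)+e$, where $e=\sO(t)$ in $L^2(dr\,dy\,d\s)$.
Integrating the resulting inequality for $\|n'(r)\|$ backward from $r=1$, we find
$$\|n'(0)\|\le e^{-c2^j}\|n'(1)\|+C2^{-j}\|\chi\delta E\|+C2^{-j/2}\|e\|_{L^2(dr\,dy\,d\s)} .$$
Hence $n'(0)=\sO(t+\half)$.

Now integrate $n'(0)$ over $\s$. If $t>s-1$, the term
$A_j\int\chi\,\eta\cdot\del_y\varphi\,d\s$ is $\sO(s+\half)$ by \eqref{etaavg}, since
$\varphi\in H^t(\R^3)\subset C^3$. In both cases we conclude that
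$$A_j(\chi_0\,\delta\varphi)=\sO(t+\half).$$
Finitely many such symbols $\mathsf a$, for various $\xi_0$, form a partition of
unity near the annulus carrying the frequencies of $\delta\varphi$, and we can use the
same $\chi_0$ for all of them. So $\chi_0\delta\varphi=\sO(t+\half)$, which proves
\eqref{step}.
\end{proof}

\section{Holomorphic disks}\label{S5}

This section proves Theorem \ref{local}\,(ii). Let $x_0$ be the given point.
Since $H^5\subset C^{2,1/2}$ in five variables, $\Psi_{x_0}$ is a $C^2$ embedding.
The image of such a closed holomorphic disk has a neighborhood biholomorphic to a
domain in $\C^3$ (\cite[Theorem 1.7]{DF}). So we regard $\Psi$ as $\C^3$-valued, and
write $\Psi=\sum_{k\ge0}\Psi_k(x)\z^k$ and $\Psi'=\del_\z\Psi$.
We may assume $\Psi_0(x_0)=0$ and $\Psi_1(x_0)=(1,0,0)$.

We first fix the coordinates. Each nearby disk meets $\{0\}\times\C^2$ at one point
near $\z=0$. Move this point to $\z=0$ by a M\"obius transformation, and rotate so
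that the first component $\Psi_1^1$ of $\Psi_1$ is positive. The plane in
Definition \ref{family}\,(2) contains no nonzero real vector when $\z=0$, so the
intersection point is a coordinate on $M$. Thus we obtain a neighborhood
$\Omega\subset\C^2$ of $x_0$ on which
\begin{equation}\label{gauge}
 \Psi_0=(0,x),\qquad\operatorname{Im}\Psi_1^1=0 .
\end{equation}
By Cauchy's formula these changes are of class $H^5$, so $\Psi|_F\in H^5$ still holds.
We shrink $\Omega$ so that $P$ is of class $H^{s+1/2}$ near $\gamma_x$ for all
$x\in\Omega$. It is enough to treat finite $s$ on this fixed chart.

The fields $e_A$ are determined, up to a real change of basis, by the family of planes
in Definition \ref{family}\,(2) to first order at $\z=0$. We can therefore choose them
as smooth functions of $\Psi_0,\Psi_1,\Psi_2$ and their first derivatives.
By \eqref{metric}, it suffices to prove
\begin{equation}\label{goal}
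 \Psi_k\in H^{s+1}(\Omega)\qquad\text{for all}\ k .
\end{equation}

Define holomorphic functions $b_A$ of $\z$ by
$\del_{e_A}\Psi+\z\,\del_{\bar e_A}\Psi=b_A\Psi'$.

\begin{Lem}\label{frame}
Each $b_A$ is a cubic polynomial $\sum b_{Ak}\z^k$. The vector fields
$$L_A=2\operatorname{Re}(e^{-i\theta/2}e_A)+i\z^{-3/2}b_A\,\del_\theta\qquad(\z=e^{i\theta})$$
on $F$, defined up to sign, are real and annihilate $\Psi$. The vectors
$$E_0=i\Psi',\qquad E_A=i\bigl(\del_{\bar e_A}\Psi-(b_{A2}\z+b_{A3}\z^2)\Psi'\bigr)$$
form a holomorphic frame of $\C^3$ over $D$. On $\del D$, a vector $\sum c^lE_l$ is
tangent to $P$ if and only if $c^l=\z^{d_l}\overline{c^l}$ for each $l$, where
$(d_0,d_1,d_2)=(2,1,1)$.
\end{Lem}
\begin{proof}
The $E_l$ form a frame because $\bar e_1,\bar e_2$ span a complement of the plane in
Definition \ref{family}\,(2). On $\del D$ the vector $\z E_0=\del_\theta\Psi$ is
tangent to $P$. For every $\lambda\in\C$, so is the derivative of $\Psi$ along the
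real vector $\lambda\bar e_A+\bar\lambda e_A$, which is
$$(\lambda-\z\bar\lambda)\,\del_{\bar e_A}\Psi+\bar\lambda\,b_A\Psi' .$$
Take $\lambda=\z^{1/2}$. Since $P$ is totally real, $\z^{-3/2}b_A$ is purely imaginary.
Hence $b_A$ is cubic, $b_{Ak}=-\overline{b_{A,3-k}}$, and $L_A$ is as stated.
For $\lambda=i\z^{1/2}$ the derivative equals
$$2\z^{1/2}E_A+2\operatorname{Re}\bigl(b_{A2}\z^{1/2}+b_{A3}\z^{3/2}\bigr)\,\z E_0 .$$
So $TP$ is the real span of $\z E_0$, $\z^{1/2}E_1$ and $\z^{1/2}E_2$.
\end{proof}

If $\Psi|_F\in H^t$ with $t\ge5$, then the coefficients of $L_A$ and $E_l$ lie in
$H^{t-1}\subset C^{1,\alpha}$. Let $N(x,\theta)$ be the real orthogonal projection of
$\C^3$ onto the normal space of $P$ at $\Psi(x,e^{i\theta})$.
We apply $\delta$ in the variables $(x,\theta)$ and put
$$w=N\,\delta\Psi .$$

\begin{Lem}\label{RH}
If $w=\sO(t)$, then $\delta\Psi=\sO(t)$. For each $k$ there is a $C^1$ weight $\psi_k$
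such that $\delta\Psi_k=\int\psi_kw\,d\theta+\sO(\infty)$, where the first derivatives
of the error are also $\sO(\infty)$.
\end{Lem}
\begin{proof}
A Fourier multiplier preserves holomorphic extendability in $\z$. So
$\delta\Psi=\sum c^lE_l$ with $c^l$ holomorphic. By Lemma \ref{frame}, the functions
$q^l=c^l-\z^{d_l}\overline{c^l}$ on $\del D$ are real-linear expressions in $w$ with
$C^1$ coefficients. In terms of their Fourier coefficients, put
$$\tilde c^l=\half\sum_{0\le k\le d_l}q^l_k\z^k+\sum_{k>d_l}q^l_k\z^k .$$
Then $\|\tilde c\|_{L^2(d\theta)}\le C\|w\|_{L^2(d\theta)}$, and every coefficient of
$\tilde c$ is an average of $w$ with a $C^1$ weight.

The difference $c-\tilde c$ lies in the seven-dimensional real space of polynomials
with $c^l=\z^{d_l}\overline{c^l}$. For $u=\sum c^lE_l$ put
$\Lambda u=(u(0),\operatorname{Im}(u^1)'(0))\in\C^3\times\R$.
On that space $\Lambda$ is an isomorphism. Indeed, $u(0)=0$ forces $u=\lambda\z E_0$
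with $\lambda$ real, and then $\operatorname{Im}(u^1)'(0)=\lambda\Psi_1^1$.
By \eqref{gauge}, $\Lambda\delta\Psi$ and its derivatives are $\sO(\infty)$.
So $c-\tilde c$ is determined, up to such errors, by $\tilde c(0)$ and $\tilde c'(0)$
with $C^1$ coefficients. Both claims follow.
\end{proof}

\begin{proof}[Proof of \ref{local}\,(ii)]
Suppose $\Psi|_F\in H^t$ with $5\le t\le s+\half$, and put $t'=\min(t,s-\half)$.
The tangent spaces of $P$ are of class $H^{s-1/2}$ and $\Psi|_F$ is a submersion onto
$P$, so $N\in H^{t'}$ by (A1). Apply (A2) to the identity $N\,d\Psi=0$:
$$N\,d\delta\Psi+\delta N\,d\Psi=\sO(t).$$
Hence $dw=\sO(t')$, and $w=\sO(t'+1)$ by (A3). Lemma \ref{RH} gives
$\Psi|_F\in H^{t'+1}$. By induction,
$$\Psi|_F\in H^{s+1/2},\qquad w=\sO(s+\half),\qquad dw=\sO(s-\half).$$

Next apply (A2) to $L_A\Psi=0$. This gives
$L_A\delta\Psi+(\delta L_A)\Psi=\sO(s+\half)$.
The vector field $\delta L_A$ is real, so $(\delta L_A)\Psi$ is tangent to $P$ and is
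annihilated by $N$. Therefore
$$L_Aw=\sO(s+\half).$$
Near an angle $\theta_0$ use the coordinate $p=\tan\frac12(\theta-\theta_0)$.
Up to a nonzero smooth factor,
$$L_A=T_{A0}+p\,T_{A1}+b\,\del_p,\qquad T_{A0}+iT_{A1}=e^{-i\theta_0/2}e_A,\qquad b\in C^1 .$$
The four real fields $T_{A0},T_{A1}$ span $TM$. By \eqref{avg} and a partition of
unity, $\del_x\int\psi_kw\,d\theta=\sO(s)$. Lemma \ref{RH} now gives
$\delta\del_x\Psi_k=\sO(s)$, which is \eqref{goal}.
\end{proof}

\section{Twistor correspondence}\label{S6}

\begin{proof}[Proof of \ref{main}]
Let $\Psi$ be the family of Theorem \ref{LMthm}, and let $y\in P$.
By Lemma \ref{twist}, the direction map from $S_y$ to the sphere of rays in $T_yP$ is
a local diffeomorphism. Since $S_y$ is compact, it is onto. Choose four points whose
directions contain the origin in the interior of their convex hull. Any embedded arc
through them is spanning. Such an arc can be made to pass through any given point
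of $S_y$, or to avoid any given finite set.

If $[g]$ is of class $H^s$, Theorem \ref{local}\,(i) shows that $P$ is of class
$H^{s+1/2}$. Conversely, let $P$ be of class $H^{s+1/2}$.
Theorem \ref{local}\,(i), applied with $s_0$, gives $\Psi|_F\in H^{s_0}\subset H^5$.
So Theorem \ref{local}\,(ii) applies at every point of $M$.
\end{proof}

\begin{Cor}\label{sing}
In the situation of Theorem \ref{main}, let $\Sigma\subset P$ be finite and let
$6<s\le\infty$. Then $P$ is of class $H^{s+1/2}$ outside $\Sigma$ if and only if $[g]$
is of class $H^s$ outside $\bigcup_{y\in\Sigma}S_y$.
\end{Cor}
\begin{proof}
A point $x$ lies outside this union exactly when $\gamma_x\cap\Sigma=\emptyset$.
So one implication is Theorem \ref{local}\,(ii). Distinct $\beta$-planes at a point are
transverse, so distinct $\beta$-spheres meet in a finite set. Hence over each
$y\notin\Sigma$ there is a spanning arc avoiding the union, and
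Theorem \ref{local}\,(i) gives the other implication.
\end{proof}

\begin{proof}[Proof of \ref{exist}]
Write $P=\{[Y+i\Theta(Y)]:Y\in\R^4-\{0\}\}$. Here $\Theta$ is $\R^4$-valued, odd,
homogeneous of degree one, and $C^5$-small on $S^3$. Let $\cH$ be the Hilbert transform
along the fibers of $\cV\to M$, with multiplier $-i\operatorname{sgn}k$ on $e^{ik\alpha}$.
Consider the equation
$$Y=\ell-\cH\,\Theta(Y)$$
for odd maps $Y:\cV\to\R^4$. Its right side preserves a small closed ball around $\ell$
in $H^5(\cV)$, and it is a contraction there for the $L^2$ norm. So there is a solution
$H^5$-close to $\ell$.

The function $Y+i\Theta(Y)=\ell+i(1+i\cH)\Theta(Y)$ contains only odd frequencies
$k\ge-1$. After multiplication by $e^{i\alpha}$ it extends holomorphically in
$\z=e^{2i\alpha}$. We obtain a family $\Psi$ of disks with boundaries on $P$, which is
$C^2$-close to \eqref{standard} and satisfies $\Psi|_F\in H^5$.

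The planes $\{X:\del_X\Psi\in\C\Psi'\}$ depend holomorphically on $\z$, and they are
real on $\del D$ because $P$ is totally real. By reflection they form a holomorphic
subbundle of $\CP^1\times(T_xM\otimes\C)$. It is close to the standard one, hence
isomorphic to $\mathcal O(-1)^2$. A real basis of sections of its twist by
$\mathcal O(1)$ has the form $e_A+\z\bar e_A$. So $\Psi$ is a twistor family.
By Theorem \ref{local}\,(ii) the induced structure $[g]$ is of class $H^s$, and it is
self-dual. The submersion $F\to P$ is $C^1$-close to the standard one, so the
$\beta$-surfaces are embedded spheres. Thus $[g]$ is Zollfrei (\cite[Theorem 5.14]{LM}).

It remains to identify the twistor space. The lift of $\Psi$ to the real blow-up of
$\CP^3$ along $P$ is $C^1$-close to the standard diffeomorphism. So $\Psi$ maps $\cZ-F$
diffeomorphically onto $\CP^3-P$. The pulled-back $(0,1)$-vectors are spanned by
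$\del_{\bar\z}$ and the holomorphic extensions of the fields $\z^{1/2}L_A$ tangent to
the lifted $\beta$-surfaces. This is the complex structure used in \cite{LM}.
Hence $\Psi$ induces a homeomorphism $Z\to\CP^3$ which is holomorphic off a submanifold
of real codimension three, and therefore biholomorphic.
\end{proof}

Finally we show that Theorem \ref{local} has no counterpart in H\"older spaces.

\begin{Prop}\label{holder}
Let $\rho>8$ and $2\rho\notin\mathbb Z$. There are two twistor families over $\R^4$
whose submanifolds $P$ are both of class $C^\rho$ and no better. The first conformal
structure is not of class $C^r$ for any $r>\rho-1$, in any atlas. The second is of
class $C^{\rho-1/2}$.
\end{Prop}
\begin{proof}
For an odd, compactly supported real function $k$, let
$$P=\{[-\sin\alpha:\cos\alpha:t:u+ik(t)]\ :\ \alpha,t,u\in\R\}.$$
The computation in \cite[Lemma 7.1]{Na1}, which is valid for $k\in C^\rho$, gives a
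twistor family on $P$ inducing the Petean metric
$$2(dx_1dx_3+dx_2dx_4)+f(x_1,x_2)(dx_1^2+dx_2^2),\qquad
f(x)=c\int_0^{2\pi}k'(|x|\cos\s)\,d\s ,$$
with a constant $c\ne0$. Its Weyl tensor is $\Delta f$ times a nonzero constant tensor.

First take $k=\operatorname{sgn}(t)|t|^\rho$ near $0$, and smooth elsewhere. Near the
origin $f$ is a nonzero multiple of $|x|^{\rho-1}$. Suppose the structure were $C^r$ in
another chart, with $\rho-1<r<\rho$. The proof of Lemma \ref{atlas}, read in H\"older
spaces, shows that the transition map is $C^\rho$. Then $\Delta f\in C^{r-2}$, which
is false.

Next take $k=\operatorname{sgn}(t)(|t|-1)_+^\rho$ for $|t|\le2$, and smooth elsewhere.
Then $f$ is $(|x|-1)_+^{\rho-1/2}$ times a smooth function near $|x|=1$, and it is
smooth elsewhere.
\end{proof}

\noindent
{\it Remark :} In both examples $P\in H^{t+1/2}$ and $f\in H^t$ exactly for $t<\rho$,
as Theorem \ref{local} predicts.

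\section{Appendix : Dyadic variations and averages}\label{S7}

Here we review the tools used above (cf.\ \cite{BCD,Ta}). Let $\Pi_j$ be the Fourier
multiplier $\prod_k\chi(2^{-j}\xi_k)$ on $\R^n$ or $\R^{n-1}\times S^1$, where $\chi$ is
an even bump function equal to $1$ near $0$. For a function $u$ on an open set we write
$\delta u$ for the sequence $(\Pi_j-\Pi_{j-1})u$, computed after multiplying $u$ by a
cutoff. A sequence $(u_j)$ is $\sO(t)$ if
$$\sum_j2^{2jt}\|u_j\|^2_{L^2(K)}<\infty$$
for every compact $K$, and it is $\sO(\infty)$ if this holds for all $t$.
On the set where the cutoff equals $1$, its choice changes $\delta u$ only by
$\sO(\infty)$. We have $u\in H^t$ if and only if $\delta u=\sO(t)$.
In the following facts, the bounds depend only on the norms of the data and,
in (A1), on a lower bound for the rank condition.

\begin{enumerate}
\item[(A1)] Let $\tau>\frac n2+1$. The inverse of an $H^\tau$ diffeomorphism in $n$
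variables is $H^\tau$. If $Y$ is an $H^\tau$ submersion in $n$ variables and $f\in H^t$
with $0\le t\le\tau$, then $f\circ Y\in H^t$.

For diffeomorphisms and $t=\tau$ this is in \cite{IKT}. For the rest, complete $Y$ to a
local diffeomorphism and interpolate with $t=0$.

\item[(A2)] Let $u\in H^t\cap C^{1,\alpha}$ be vector-valued, with $t\ge1$ and
$\alpha>0$, and let $\Phi$ be smooth. Then
$\delta\Phi(u)=\Phi'(u)\,\delta u+\sO(t+1)$.

By the Bony--Meyer theorem (\cite{Bo,Me}), $\Phi(u)$ differs from the paraproduct
$T_{\Phi'(u)}u$ by an element of $H^{t+1}$. For Lipschitz $a$ one has
$\delta T_au=a\,\delta u+\sO(t+1)$.

\item[(A3)] Let $u\in H^t$, let $a$ be a Lipschitz matrix, and let $t'\le t$.
If $d(a\,\delta u)=\sO(t')$, then $a\,\delta u=\sO(t'+1)$.

For a fixed large $l$, the term $\Pi_{j-l}(a\,\delta u)=[\Pi_{j-l},a]\delta u$ is
$\sO(t+1)$. The rest is bounded by $C2^{-j}\|d(a\,\delta u)\|$.

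\item[(A4)] Let $V$ be a vector field of class $H^\tau$ with $\tau>\frac n2+1$.
If $u\in H^t$ with $0\le t\le\tau$, then $\delta Vu=V\delta u+\sO(t)$.

This is \cite[Lemma 2.100]{BCD} for $t=0$ and $t=\tau$, and follows by interpolation
in between.
\end{enumerate}

\begin{Lem}\label{average}
Let $T_0,\dots,T_d$ be real $C^1$ vector fields on $\R^n_x$, let $b$ be a real $C^1$
function on $\R^n_x\times\R^d_p$ with values in $\R^d$, and put
$V=T_0+\sum_{k\ge1}p_kT_k+b\cdot\del_p$. For $f\in H^1$ supported in a fixed compact set,
$$\sum_{k=0}^d\Bigl\|T_k\int f\,dp\Bigr\|_{L^2}^2
\le C\bigl(\|f\|_{L^2}+\|Vf\|_{L^2}\bigr)\|f\|_{H^1}.$$
\end{Lem}
\begin{proof}
We may assume that $f$ is smooth and that $b$ and the $T_k$ have compact support.
Write $\mathcal E=(\|f\|+\|Vf\|)\|f\|_{H^1}$. For $k\ge1$ let $m_k$ be the Fourier
multiplier in $p$ with symbol $\nu_k\langle\nu\rangle^{-1}$. It is bounded and commutes
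with every $T_l$. The fields $V$ and $T_k$ are skew-adjoint up to bounded functions, and
$[V,T_k]$ has bounded coefficients on the support of $f$. So, modulo $O(\mathcal E)$,
$$\langle Vm_kf,T_kf\rangle\equiv-\langle m_kf,VT_kf\rangle
\equiv-\langle m_kf,T_kVf\rangle\equiv\langle m_kT_kf,Vf\rangle\equiv0 .$$
Also $\langle m_kVf,T_kf\rangle=O(\mathcal E)$. Hence
$\langle[m_k,V]f,T_kf\rangle=O(\mathcal E)$. On the other hand,
$$[m_k,V]f=-i\sum_{l\ge1}(\del_lm_k)(D_p)\,T_lf+[m_k,b]\cdot\del_pf .$$
The last term has norm at most $C\|f\|$, by the Calder\'on commutator estimate for
Lipschitz functions (\cite[\S4.1]{Ta}). The matrix $(\del_lm_k)$ is symmetric and at
least $\langle\nu\rangle^{-3}$ times the identity. Summing over $k$, we obtain
$$\sum_{k\ge1}\|\langle D_p\rangle^{-3/2}T_kf\|^2\le C\mathcal E .$$
Pairing in $p$ with a smooth cutoff equal to $1$ on the support of $f$ gives the claim
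for $k\ge1$. For $k=0$, apply this to the functions $p_kf$ and use
$$T_0\int f\,dp=\int Vf\,dp-\sum_{k\ge1}T_k\int p_kf\,dp
+\int(\operatorname{div}_pb)\,f\,dp .\qedhere$$
\end{proof}

Let $\psi$ be a $C^1$ weight with compact support in $p$. Applying the lemma to $\psi f$,
cut off in $x$, and using the Cauchy--Schwarz inequality in $j$, we get
\begin{equation}\label{avg}
 f=\sO(t),\quad Vf=\sO(t),\quad df=\sO(t-1)\ \Longrightarrow\
 T_k\int\psi f\,dp=\sO(t-\half).
\end{equation}

\end{document}
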